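\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newcommand{\subs}[1]{\medskip\noindent\textbf{\emph{#1}}--- }
\newenvironment{proof}{\noindent\emph{Proof.}\quad}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\textbf{Non-uniruled components and the Euler characteristic of a hypersurface complement}}
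\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---} By a conjecture of Veys, proved by de Jong and Steenbrink, a plane curve with a non-rational component has a complement of positive Euler characteristic. In this article we study the same problem for hypersurfaces in $\PP^n$. First we prove a version that holds in every dimension: the twisted middle cohomology of the complement is at least as large as the sum of the transcendental Hodge structures of the components. Then we deduce a criterion for the sign of the Euler characteristic. Finally we show that the literal generalisation fails for every $n\geq 3$. For $n=3$ a weaker inequality survives, while for $n\geq 4$ every birational type occurs with every Euler characteristic.}}

\sect{Contents}
\noindent
1. Introduction\\
2. Local systems and Hodge structures\\
3. A lower bound for the middle cohomology\\
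4. The sign of $\chi(U)$ and eigenvalues of monodromy\\
5. Surfaces in $\PP^3$\\
6. Hypersurfaces in $\PP^n$ for $n\geq 4$

\sect{1. Introduction}

Let $f$ be a homogeneous complex polynomial of degree $d$ in $n+1$ variables, let $D\subset\PP^n$ be its zero set and put $U:=\PP^n\setminus D$. By the formula of A'Campo \cite{AC}, the monodromy zeta function of $f$ at the origin is determined by $d$ and the Euler characteristic $\chi(U)$. It is trivial exactly when $\chi(U)=0$. More generally, the Euler characteristics of the open parts of the exceptional divisors of an embedded resolution decide which eigenvalues of monodromy the zeta function detects. For most $D$ the number $(-1)^n\chi(U)$ is positive, and one would like to understand the exceptions. His work on the monodromy conjecture \cite{V1} led Veys to conjecture the following statement.

\medskip\noindent\textbf{Theorem.} (\cite{dJS}, \cite{GP}) If $D\subset\PP^2$ is a curve with $\chi(\PP^2\setminus D)\leq 0$, then all irreducible components of $D$ are rational.

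\medskip\noindent It was proved by de Jong and Steenbrink and by Gurjar and Parameswaran; see also \cite{Ko}. Veys described the structure of these curves in \cite{V2}. They are the difficult case in the work on the holomorphy and monodromy conjectures for homogeneous and superisolated surface singularities (\cite{RV}, \cite{ACLM}). In more variables the corresponding problem is the following. Because of cones, one can only hope for uniruled components.

\medskip\noindent\textbf{Question.} Let $D\subset\PP^n$ be a hypersurface with $(-1)^n\chi(\PP^n\setminus D)\leq 0$. Are all irreducible components of $D$ uniruled? Do they at least have geometric genus zero?

\medskip\noindent For $n\geq 3$ we do not know of a place where this is stated as a conjecture, nor of an answer. The closest general result is due to Gabber and Loeser \cite{GL}: a perverse sheaf on a torus has non-negative Euler characteristic. It gives $(-1)^n\chi(U)\geq 0$ when $U$ maps to a torus with finite fibres, but no lower bound in terms of the components.

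In this article we answer the question. We begin with what remains true in all dimensions. For a variety $Z$ of dimension $m\geq 1$ with smooth projective model $\tilde Z$, let $\tau(Z)$ be the dimension of the transcendental part of $H^m(\tilde Z,\Q)$. One has $\tau(Z)\geq 2p_g(Z)$, with equality for curves. Let $\TT$ be the identity component of the group of local systems of rank one on $U$. These notions are recalled in Section 2. In Section 3 we prove the following result, which needs no assumption on the singularities of $D$.

\medskip\noindent\textbf{Theorem.} Let $n\geq 2$ and let $D\subset\PP^n$ be a hypersurface with irreducible components $D_1,\ldots,D_r$. Then for every $\cL\in\TT$
\[\dim H^n(U,\cL)\ \geq\ \sum_{i=1}^r\tau(D_i)\ \geq\ 2\sum_{i=1}^r p_g(D_i).\]

\noindent As is classical for plane curves (see \cite{GP}), we fibre $U$ by an invertible function. We then count the degenerations of the transcendental cohomology of the fibres. In Section 4 we recover the theorem of de Jong and Steenbrink, we give a consequence for eigenvalues of monodromy, and we obtain:

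\medskip\noindent\textbf{Theorem.} If the components of $D$ have no point in common, then $(-1)^n\chi(U)\geq\sum_i\tau(D_i)$.

\medskip\noindent Without such a hypothesis, the cohomology of degree $n$ can cancel against that of lower degree. We show in Sections 5 and 6 that this happens, so that both parts of the question have a negative answer for every $n\geq 3$. Dimension three turns out to be an intermediate case.

\medskip\noindent\textbf{Theorem.} Adding a non-ruled component to a surface in $\PP^3$ strictly lowers the Euler characteristic of the complement. Nevertheless, for $e=0$ and for $e=1$ there is a surface $D\subset\PP^3$ with $\chi(\PP^3\setminus D)=e$ and with a component birational to a K3 surface.

\medskip\noindent\textbf{Theorem.} Let $n\geq 4$, let $Z$ be a variety of dimension $n-1$ and let $e\in\Z$. Then $Z$ is birational to an irreducible hypersurface $D\subset\PP^n$ with $\chi(\PP^n\setminus D)=e$.

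\medskip\noindent Two points are not decided here. Our examples in $\PP^3$ are reducible, and the lower bound for the middle cohomology says nothing about non-uniruled components of geometric genus zero.

\sect{2. Local systems and Hodge structures}

We work over $\C$, and varieties are irreducible. Throughout, $n\geq 2$ and $D\subset\PP^n$ is a hypersurface with complement $U$. Its irreducible components are $D_i=\{f_i=0\}$, of degree $d_i$, for $1\leq i\leq r$.

\subs{2.1. Local systems of rank one.}We refer to \cite{Di} for the facts in this subsection. The group $H_1(U,\Z)$ is generated by meridians $\gamma_i$ around the $D_i$, with the single relation $\sum d_i\gamma_i=0$. So the complex local systems of rank one on $U$ form the group
\[\Big\{(t_1,\ldots,t_r)\in(\C^*)^r \ \Big|\ \prod t_i^{d_i}=1\Big\}.\]
Its identity component $\TT$ is a torus of dimension $r-1$. It is the whole group if $\gcd(d_1,\ldots,d_r)=1$. For every $\cL$ one has $\sum_k(-1)^k\dim H^k(U,\cL)=\chi(U)$. Each function $\cL\mapsto\dim H^k(U,\cL)$ is upper semicontinuous for the Zariski topology.

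The one-parameter subgroups of $\TT$ correspond to the vectors $a\in\Z^r$ with $\sum a_id_i=0$. Such a vector defines a morphism
\[u_a:=\prod f_i^{a_i}: U\rightarrow\C^*.\]
If $L_\lambda$ is the local system of rank one on $\C^*$ with monodromy $\lambda$, then the one-parameter subgroup is $\lambda\mapsto u_a^*L_\lambda$.

\subs{2.2. Transcendental parts.}All Hodge structures below are rational and graded polarisable. Recall that a polarisable pure Hodge structure is a direct sum of simple ones.

\begin{definition}
Let $Z$ be a variety of dimension $m\geq 1$ with smooth projective model $\tilde Z$. The \emph{transcendental part} of $H^m(\tilde Z,\Q)$ is the sum of its simple Hodge substructures with non-zero $(m,0)$-part. We denote its dimension by $\tau(Z)$.
\end{definition}

Pulling back by a birational morphism of smooth projective varieties is injective on cohomology and bijective on $H^{m,0}$. So $\tau(Z)$ does not depend on the model. The transcendental part contains $H^{m,0}\oplus H^{0,m}$ after complexification, whence $\tau(Z)\geq 2p_g(Z)$.

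For a mixed Hodge structure $M$, write $\mathrm{Gr}^W_{n+1}M$ as a direct sum of simple Hodge structures. We let $t(M)$ be the total dimension of the summands with non-zero $(n,1)$-part. The function $t$ is additive on short exact sequences. We have $t(M)\leq\dim M$, and $t(M)=0$ if $F^nM_\C=0$.

\begin{lemma}\label{boundary}
Let $Y$ be a smooth projective rational variety of dimension $n$ and let $Z=\bigcup_j Z_j$ be a simple normal crossings divisor on $Y$. Then
\[t\big(H^n(Y\setminus Z,\Q)\big)=\sum_j\tau(Z_j).\]
\end{lemma}

\begin{proof}
By the degeneration of the weight spectral sequence \cite{De}, the Hodge structure $\mathrm{Gr}^W_{n+1}H^n(Y\setminus Z)$ is the middle cohomology of the Gysin complex
\[\bigoplus_{j<k}H^{n-3}(Z_j\cap Z_k)(-2)\rightarrow\bigoplus_jH^{n-1}(Z_j)(-1)\rightarrow H^{n+1}(Y).\]
The first term has only Hodge types $(p,q)$ with $q\geq 2$. For the last term we have $h^{n,1}(Y)=h^{n-1,0}(Y)=0$. So $t$ vanishes on both. On the middle term it takes the value $\sum\tau(Z_j)$.
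\end{proof}

\subs{2.3. Sheaves on $\C^*$.}Let $j:S\hookrightarrow\C^*$ be the complement of a finite set and let $\cW$ be a local system on $S$. For $c\in\C^*\setminus S$ let $\cW^c$ be the space of invariants of the local monodromy at $c$. We put
\[\delta(\cW):=\sum_{c\in\C^*\setminus S}(\mathrm{rk}\,\cW-\dim\cW^c)\ \geq 0.\]
This number is additive for direct sums, and it does not change when $\cW$ is tensored with $L_\lambda$. As $\chi(\C^*)=0$, we have
\begin{equation}\label{euler}
\chi(\C^*,j_*\cW)=\chi_c(\C^*,j_*\cW)=-\delta(\cW).
\end{equation}

\begin{lemma}\label{mellin}
Let $K$ be a bounded constructible complex of $\C$-vector spaces on $\C^*$, with locally constant cohomology sheaves on $S$. Let $\cV$ be a semisimple subquotient of the local system $\cH^{-1}(K)|_S$. Then for all but finitely many $\lambda$
\[\dim\HH^0_c(\C^*,K\otimes L_\lambda)\geq\delta(\cV).\]
\end{lemma}

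\begin{proof}
Let $P$ be one of the finitely many simple constituents of the perverse cohomology sheaves of $K$. Either $P$ is a skyscraper sheaf, or $P=j_*\cW[1]$ for an irreducible local system $\cW$ on $S$ (see \cite{BBD}). In the second case $H^0_c(\C^*,j_*\cW\otimes L_\lambda)=0$. The group $H^2_c(\C^*,j_*\cW\otimes L_\lambda)$ is the space of coinvariants of $\cW\otimes L_\lambda$, which is non-zero for at most one $\lambda$.

So for all but finitely many $\lambda$, every $P\otimes L_\lambda$ has compactly supported cohomology in degree $0$ only. For such $\lambda$, the dimension of $\HH^0_c(\C^*,K\otimes L_\lambda)$ is the sum of the numbers $\chi_c(\C^*,P)$ over the constituents $P$ of ${}^p\cH^0(K)$, counted with multiplicity. A skyscraper sheaf contributes $1$, and by (\ref{euler}) the sheaf $j_*\cW[1]$ contributes $\delta(\cW)$. Since ${}^p\cH^0(K)|_S=\cH^{-1}(K)|_S[1]$, the $\cW$ that occur are the constituents of $\cH^{-1}(K)|_S$. They include the simple summands of $\cV$, with their multiplicities.
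\end{proof}

\sect{3. A lower bound for the middle cohomology}

Suppose first that $r\geq 2$. We fix $a\in\Z^r$ with $\sum a_id_i=0$ and with $a_i\neq 0$ for all $i$, and we write $u:=u_a$. Choose a birational morphism $Y\rightarrow\PP^n$ that is an isomorphism over $U$, such that $Y$ is smooth and projective, $Y\setminus U$ is a simple normal crossings divisor, and $u$ extends to a morphism $g:Y\rightarrow\PP^1$. We put $Y^*:=g^{-1}(\C^*)$. The strict transform of every $D_i$ is a component of $g^{-1}\{0,\infty\}$. Hence Lemma \ref{boundary} gives
\begin{equation}\label{lower}
t\big(H^n(Y^*,\Q)\big)\geq\sum_{i=1}^r\tau(D_i).
\end{equation}

Let $j:S\hookrightarrow\C^*$ be a non-empty Zariski open subset over which $g$, and its restriction to every intersection of components of $Y\setminus U$, is smooth. On $S$ we have the polarisable variations of Hodge structure $\cH^k:=R^kg_*\Q|_S$. Such variations form a semisimple category, and their underlying local systems are semisimple \cite{De}. We write
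\[\cH^{n-1}=\cV\oplus\cV',\]
where $\cV$ is the sum of the simple subvariations with $F^{n-1}\neq 0$ and $\cV'$ is the sum of the others. Every non-zero subvariation or quotient variation of $\cV$ has $F^{n-1}\neq 0$.

\begin{lemma}\label{subquotient}
The local system $\cV$ is a subquotient of $R^{n-1}u_!\Q|_S$.
\end{lemma}

\begin{proof}
For $c\in S$ put $Y_c:=g^{-1}(c)$ and $U_c:=U\cap Y_c$. We have the exact sequence of mixed Hodge structures
\[H^{n-1}_c(U_c)\rightarrow H^{n-1}(Y_c)\rightarrow H^{n-1}(Y_c\setminus U_c).\]
The projective set $Y_c\setminus U_c$ has dimension at most $n-2$, so $F^{n-1}$ vanishes on its cohomology. It follows that the image $\mathcal{I}$ of $R^{n-1}u_!\Q|_S\rightarrow\cH^{n-1}$ is a subvariation and that $\cH^{n-1}/\mathcal{I}$ has $F^{n-1}=0$. Therefore $\cV$ maps to zero in this quotient, that is, $\cV\subset\mathcal{I}$.
\end{proof}

The next statement is the main step. It says that the transcendental cohomology lying over $0$ and $\infty$ forces $\cV$ to degenerate at points of $\C^*$.

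\begin{proposition}\label{drop}
We have $\delta(\cV)\geq\sum_{i=1}^r\tau(D_i)$.
\end{proposition}

\begin{proof}
Let $\bar\jmath:S\hookrightarrow\PP^1$ be the inclusion. The decomposition theorem for Hodge modules (\cite{Sa1}, \cite{Sa2}) gives an isomorphism
\[Rg_*\Q_Y\cong\bigoplus_k\bar\jmath_*\cH^k[-k]\ \oplus\ \bigoplus_k\ \bigoplus_{c\in\PP^1\setminus S}M^k_c[-k]\]
in the derived category of mixed Hodge modules on $\PP^1$. Here $M^k_c$ is a Hodge structure placed at the point $c$. Taking cohomology on $\PP^1$, we see that $H^0(S,\cH^k)$ and all $M^k_c$ are direct summands of the pure Hodge structure $H^k(Y)$. Taking cohomology on the affine curve $\C^*$, we get an isomorphism of mixed Hodge structures
\[H^n(Y^*)\cong H^0(S,\cH^n)\ \oplus\bigoplus_{c\in\C^*\setminus S}M^n_c\ \oplus\ H^1(\C^*,j_*\cV')\ \oplus\ H^1(\C^*,j_*\cV).\]
The first two terms are pure of weight $n$, so $t$ vanishes on them.

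The third term embeds in $H^1(S,\cV')$. By \cite{Zu}, the Hodge filtration of the latter comes from the logarithmic de Rham complex of the canonical extension $\overline{\cV'}$. The step $F^n$ of this complex is
\[F^n\overline{\cV'}\rightarrow F^{n-1}\overline{\cV'}\otimes\Omega^1_{\PP^1}(\log(\PP^1\setminus S)),\]
which is zero by the definition of $\cV'$. So $t$ also vanishes on the third term. With (\ref{lower}) and (\ref{euler}) we find
\[\sum_{i=1}^r\tau(D_i)\ \leq\ \dim H^1(\C^*,j_*\cV)\ =\ \delta(\cV)+\dim H^0(S,\cV).\]

It remains to see that $H^0(S,\cV)=0$. By the theorem of the fixed part \cite{De}, this space defines a constant subvariation of $\cV$. If it were non-zero, it would have a non-zero $(n-1,0)$-part. But it is a direct summand of $H^{n-1}(Y)$, and $h^{n-1,0}(Y)=0$ because $Y$ is rational.
\end{proof}

We now drop the assumption $r\geq 2$.

\begin{theorem}\label{main}
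For every hypersurface $D\subset\PP^n$ and every $\cL\in\TT$ we have
\[\dim H^n(U,\cL)\geq\sum_{i=1}^r\tau(D_i).\]
\end{theorem}

\begin{proof}
If $r=1$, then $\cL$ is the constant sheaf, and we apply Lemma \ref{boundary} to an embedded resolution of $D$.

Let $r\geq 2$. By semicontinuity, there is a non-zero regular function $\varphi$ on $\TT$ such that $\dim H^n(U,\cL)$ takes its minimal value wherever $\varphi\neq 0$. Write $\varphi$ as a linear combination of distinct characters. We choose a one-parameter subgroup $a$ to which these characters restrict differently, and such that $a_i\neq 0$ for all $i$. This is possible, since only finitely many hyperplanes of the lattice $\{a\mid\sum a_id_i=0\}$ have to be avoided. Then $\varphi(u_a^*L_\lambda)\neq 0$ for all but finitely many $\lambda$. So it suffices to prove the inequality for $u^*L_\lambda$, where $u=u_a$ and $\lambda$ is general.

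By Poincar\'e duality and the projection formula,
\[\dim H^n(U,u^*L_\lambda)=\dim H^n_c(U,u^*L_{1/\lambda})=\dim\HH^0_c(\C^*,Ru_!\C[n]\otimes L_{1/\lambda}).\]
By Lemmas \ref{mellin} and \ref{subquotient} this number is at least $\delta(\cV)$. We conclude by Proposition \ref{drop}.
\end{proof}

\begin{example}\upshape
The bound is attained in every dimension. Let $D$ be a very general hypersurface of degree at least $n+1$. Its primitive cohomology is a simple Hodge structure with non-zero $(n-1,0)$-part, and it has the same dimension as $H^n(U,\C)$.\hfill$\square$
\end{example}

\sect{4. The sign of $\chi(U)$ and eigenvalues of monodromy}

Let $m$ be a common multiple of the $d_i$ and consider the morphism
\[q:=(f_1^{m/d_1}:\cdots:f_r^{m/d_r}):U\rightarrow T:=(\C^*)^r/\C^*.\]

\begin{theorem}\label{sign}
If $q$ has finite fibres, and in particular if $D_1\cap\cdots\cap D_r=\emptyset$, then
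\[(-1)^n\chi(U)\geq\sum_{i=1}^r\tau(D_i).\]
\end{theorem}

\begin{proof}
If the $D_i$ have no common point, then $q$ is the restriction of a morphism $\PP^n\rightarrow\PP^{r-1}$ given by forms of positive degree. Such a morphism is finite.

Suppose that $q$ has finite fibres. As $q$ is also affine, $P:=Rq_*\C[n]$ is a perverse sheaf \cite[4.1.3]{BBD}. The generic vanishing theorem for tori (\cite{GL}, see also \cite{LMW}) states that $\HH^k(T,P\otimes L)=0$ for $k\neq 0$ and for a general local system $L$ of rank one on $T$. The pull-back $q^*L$ lies in $\TT$, because these local systems $L$ form a connected group. It has cohomology in degree $n$ only. Hence $(-1)^n\chi(U)=\dim H^n(U,q^*L)$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\upshape
Theorem \ref{main} also yields the theorem of de Jong and Steenbrink. Let $n=2$ and suppose that some $D_i$ is not rational. If $r=1$, then $\chi(U)=1+b_2(U)>0$. Let $r\geq 2$. If $H^1(U,\cL)=0$ for some non-trivial $\cL\in\TT$, then we get $\chi(U)\geq 2\sum p_g(D_i)>0$.

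Otherwise, by Arapura's theorem \cite{Ar}, all of $\TT$ is pulled back by a surjection from $U$ onto a smooth curve $C$ with $\chi(C)<0$, whose general fibre $F$ is connected. A general element of $\TT$ has non-trivial monodromy around every $D_i$, so every $D_i$ lies in a fibre of the compactified map. Therefore $F$ has positive genus, and Suzuki's inequality \cite{Su} gives $\chi(U)\geq\chi(C)\chi(F)>0$.\hfill$\square$
\end{remark}

The next result does not depend on the value of $\chi(U)$.

\begin{corollary}\label{eigen}
Let $f=\prod f_i^{N_i}$ be of degree $d$, with all $N_i\geq 1$, and suppose that $\gcd(d_1,\ldots,d_r)=1$. If some $D_i$ has positive geometric genus, then every $d$-th root of unity is an eigenvalue of monodromy on $H^n(f^{-1}(1),\C)$, with multiplicity at least $\sum\tau(D_i)$.
\end{corollary}

\begin{proof}
The Milnor fibre $f^{-1}(1)$ is a cyclic covering of $U$ of degree $d$, and the monodromy generates the covering group. So each of the $d$ eigenspaces is the cohomology of $U$ with values in a local system of rank one. By the hypothesis on the degrees, this local system belongs to $\TT$.
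\end{proof}

\sect{5. Surfaces in $\PP^3$}

\subs{5.1. An inequality.}For a non-ruled surface $Z$, let $K^2(Z)\geq 0$ be the self-intersection of the canonical class of its smooth minimal model. To deal with non-normal surfaces we need the following lemma.

\begin{lemma}\label{glue}
Let $V$ be a reduced, possibly reducible, closed surface in a smooth threefold and let $\nu:V^\nu\rightarrow V$ be its normalisation. Then there is a closed subset $C_0\subset V^\nu$, empty or of pure dimension one, such that $\chi(V)\geq\chi(V^\nu\setminus C_0)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the one-dimensional components of the singular locus of $V$ and put $C:=\nu^{-1}(\Sigma)$. The points of $\nu^{-1}(p)$ correspond to the irreducible components of the analytic germ $(V,p)$, which we call sheets. Since the ambient threefold is smooth, any two sheets at $p$ meet along a curve. So they have a branch of $\Sigma$ in common. In particular $\nu$ is bijective over $V\setminus\Sigma$, and $C$ has no isolated points.

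For each irreducible component of $\Sigma$ choose one irreducible component of $C$ that maps onto it. Let $\Gamma$ be the union of the chosen components and let $C_0$ be the union of the others. Then
\[\chi(V)-\chi(V^\nu\setminus C_0)=\chi(\Sigma)-\chi(\Gamma\setminus C_0).\]
The induced map of normalisations $\tilde\Gamma\rightarrow\tilde\Sigma$ is finite and surjective, and it is bijective on connected components. So the two curves have the same $b_0$ and $b_2$, and $b_1(\tilde\Gamma)\geq b_1(\tilde\Sigma)$. This gives $\chi(\tilde\Gamma)\leq\chi(\tilde\Sigma)$.

For $p\in\Sigma$ let $\beta_p$, $\gamma_p$ and $s_p$ be the number of points over $p$ of $\tilde\Sigma$, of $\tilde\Gamma$ and of $\Gamma\setminus C_0$, respectively. We have
\[\chi(\Sigma)=\chi(\tilde\Sigma)-\sum_p(\beta_p-1),\qquad\chi(\Gamma\setminus C_0)=\chi(\tilde\Gamma)-\sum_p(\gamma_p-s_p),\]
where both sums have finitely many non-zero terms. It therefore suffices to prove that $\gamma_p\geq\beta_p+s_p-1$.

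This is clear if $s_p\leq 1$, because $\gamma_p\geq\beta_p$. Otherwise let $x_1,\ldots,x_{s_p}$ be the points of $\Gamma\setminus C_0$ over $p$. All branches of $C$ at these points belong to $\Gamma$. For each of the $\beta_p$ branches of $\Sigma$ at $p$, mark one branch of $\Gamma$ above it. We take the marked branch at $x_1$ whenever the branch of $\Sigma$ lies in the sheet of $x_1$. For $k\geq 2$, the sheets of $x_k$ and $x_1$ share a branch of $\Sigma$. Above it there is a branch of $\Gamma$ at $x_k$, and this one is not marked. So there are at least $s_p-1$ unmarked branches.
\end{proof}

We will use the logarithmic Bogomolov--Miyaoka--Yau inequality in the following form (\cite{La}, see \cite[Section 2]{Pa}). Let $B$ be a simple normal crossings divisor on a smooth projective surface $S$ with $\kappa(K_S+B)\geq 0$. Let $G_1,\ldots,G_k$ be the local fundamental groups attached to those connected components of $B$ that contract to quotient singularities, smooth points included. Then
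\begin{equation}\label{bmy}
\chi(S\setminus B)+\sum_{l=1}^k\frac{1}{|G_l|}\ \geq\ \frac13\,\mathrm{vol}(K_S+B),
\end{equation}
where the volume is the self-intersection of the positive part of the Zariski decomposition.

\begin{theorem}\label{three}
Let $D'\subset\PP^3$ be a non-empty surface, possibly reducible. Let $Z\subset\PP^3$ be an irreducible non-ruled surface that is not contained in $D'$. Then
\[\chi\big(\PP^3\setminus(D'\cup Z)\big)<\chi(\PP^3\setminus D')-\tfrac13K^2(Z).\]
\end{theorem}

\begin{proof}
We have to show that $V:=Z\setminus D'$ satisfies $\chi(V)>K^2(Z)/3$. Take $C_0$ as in Lemma \ref{glue} and put $X:=V^\nu\setminus C_0$. This is an open subset of the normalisation $Z^\nu$ of $Z$. The complement $Z^\nu\setminus X$ is of pure dimension one and contains the support of the pull-back of $D'$, which is ample. So it is connected.

Let $S\rightarrow Z^\nu$ be a resolution that is an isomorphism over the smooth locus $X_{\mathrm{reg}}$ of $X$, and such that $B:=S\setminus X_{\mathrm{reg}}$ is a simple normal crossings divisor. The pull-back $A$ of $D'$ to $S$ is nef, with $A^2>0$, and it is supported on $B$. The connected component of $B$ that supports $A$ cannot be contracted. The other connected components correspond to the singular points of $X$. Hence (\ref{bmy}) gives
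\[\chi(V)\ \geq\ \chi(X)=\chi(S\setminus B)+\#\,\mathrm{Sing}(X)\ \geq\ \tfrac13\,\mathrm{vol}(K_S+B).\]
Let $N$ be the pull-back to $S$ of the canonical divisor of the minimal model. It is nef, and $K_S+B-(N+\varepsilon A)$ is effective for small rational $\varepsilon>0$. Therefore
\[\mathrm{vol}(K_S+B)\geq(N+\varepsilon A)^2>N^2=K^2(Z),\]
which ends the proof.
\end{proof}

For instance, if $D$ is the union of a plane and $s\geq 1$ non-ruled surfaces $Z_1,\ldots,Z_s$, then
\[-\chi(U)\ \geq\ s-1+\sum_{i=1}^s\big\lfloor K^2(Z_i)/3\big\rfloor.\]

\subs{5.2. Counterexamples.}The following standard change of coordinates lets us control a hypersurface at infinity.

\begin{lemma}\label{infinity}
Let $V\subset\C^n$ be a non-empty hypersurface. After a polynomial automorphism of $\C^n$, the closure $\bar V\subset\PP^n$ satisfies $\chi(\PP^n\setminus\bar V)=\chi(\C^n\setminus V)+1$.
\end{lemma}

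\begin{proof}
Let $f$ be an equation of $V$ and take $N>\deg f$. Substitute $x_i+x_1^{N^{i-1}}$ for $x_i$, for $2\leq i\leq n$. The monomial $x^\alpha$ becomes a polynomial whose form of highest degree is the power of $x_1$ with exponent $\sum\alpha_iN^{i-1}$. These exponents are different for the different monomials of $f$. So the new hypersurface meets the hyperplane at infinity in $\{x_1=0\}$, and $\PP^n\setminus\bar V$ is the disjoint union of $\C^n\setminus V$ and a copy of $\C^{n-1}$.
\end{proof}

\begin{theorem}\label{k3}
For $e=0$ and for $e=1$ there is a surface $D\subset\PP^3$ with $\chi(\PP^3\setminus D)=e$ that has a component birational to a K3 surface.
\end{theorem}

\begin{proof}
Let $x,y,z$ be coordinates on $\C^3$ and put
\[v:=x(x-1)y,\qquad h:=x(x-1)(v^2-1).\]
Consider the three surfaces
\[V_+:=\{v=1\},\qquad V_-:=\{v=-1\},\qquad V_0:=\{hz^3=1\}.\]
They are pairwise disjoint. Each of $V_\pm$ is isomorphic to $(\C\setminus\{0,1\})\times\C$, so $\chi(V_\pm)=-1$. The functions $x$ and $v$ identify the open set $\{h\neq 0\}\subset\C^2$ with $(\C\setminus\{0,1\})\times(\C\setminus\{1,-1\})$, which has Euler characteristic $1$. The surface $V_0$ is an unramified covering of degree $3$ of this set, so $\chi(V_0)=3$. For $V:=V_+\cup V_-\cup V_0$ we find
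\[\chi(\C^3\setminus V)=1-(-1-1+3)=0.\]
For $e=0$ we let $D$ be the union of $\bar V$ and the plane at infinity. For $e=1$ we apply Lemma \ref{infinity} and take $D=\bar V$.

With $w:=1/z$, the surface $V_0$ is birational to $\{w^3=x(x-1)(v^2-1)\}$. This is an open part of the cyclic triple cover $\pi:W\rightarrow\PP^1\times\PP^1$ branched along the six lines $x=0,1,\infty$ and $v=1,-1,\infty$. The singularities of $W$ are nine points of type $A_2$. We have
\[\omega_W=\pi^*\big(\cO(-2,-2)\otimes\cO(2,2)\big)=\cO_W,\qquad\pi_*\cO_W=\cO\oplus\cO(-1,-1)\oplus\cO(-2,-2).\]
Hence $H^1(W,\cO_W)=0$, and the minimal resolution of $W$ is a K3 surface.
\end{proof}

\begin{example}\upshape
The surface constructed for $e=0$ has components of degree $1$, $3$, $3$ and $11$. Its equation is a form of degree $18$ in four variables, with trivial monodromy zeta function at the origin. Yet, by Corollary \ref{eigen}, every $18$-th root of unity is an eigenvalue of monodromy on the third cohomology group of its Milnor fibre. Theorem \ref{sign} does not apply, because $U$ contains the affine planes $\{x=0\}$ and $\{x=1\}$, on which $q$ is constant.\hfill$\square$
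\end{example}

\sect{6. Hypersurfaces in $\PP^n$ for $n\geq 4$}

From dimension four on, no inequality like that of Theorem \ref{three} can hold. The construction below is an affine modification, in the sense of Kaliman and Zaidenberg \cite{KZ}.

\begin{theorem}\label{universal}
Let $n\geq 4$, let $Z$ be a variety of dimension $n-1$ and let $e\in\Z$. Then:
\begin{enumerate}
\item $Z$ is birational to an irreducible hypersurface $V\subset\C^n$ with $\chi(\C^n\setminus V)=e$;
\item $Z$ is birational to an irreducible hypersurface $D\subset\PP^n$ with $\chi(\PP^n\setminus D)=e$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety $Z$ is birational to a hypersurface $V_0=\{f_0=0\}\subset\C^n$, with $f_0$ irreducible. We choose affine coordinates $(x,y,w)$, where $w=(w_1,\ldots,w_{n-2})$, such that the origin is a smooth point of $V_0$ and the linear part of $f_0$ is $y$. In particular $V_0\neq\{x=0\}$. For a non-zero polynomial $\varphi(w)$ we put
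\[f(x,y,w):=\frac{1}{x}\,f_0\big(x,\ x\varphi(w)+x^2y,\ xw\big).\]
This is a polynomial with $f(0,y,w)=\varphi(w)$. The substitution is an automorphism of the open set $\{x\neq 0\}$, and $x$ does not divide $f$. So $V:=\{f=0\}$ is irreducible, and it is isomorphic to $V_0$ over $\{x\neq 0\}$. Its intersection with $\{x=0\}$ is the product of a line and $\{\varphi=0\}\subset\C^{n-2}$. Hence
\[\chi(V)=\chi\big(V_0\setminus\{x=0\}\big)+\chi\big(\{\varphi=0\}\big).\]
The first term does not depend on $\varphi$. Since $n-2\geq 2$, the second term can be any integer. Indeed, let $b$ be a non-zero polynomial in one variable with exactly $k\geq 0$ distinct roots. Then $\varphi=b(w_1)$ gives the value $k$, and $\varphi=b(w_1)w_2-1$ gives the value $1-k$. This proves the first statement. The second one follows from the first, applied to $e-1$, and from Lemma \ref{infinity}.
\end{proof}

Taking for $Z$ a variety of general type with positive geometric genus, and combining this with Theorem \ref{k3} and with \cite{dJS}, we can conclude with the following result.

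\begin{corollary}
Let $n\geq 2$. The inequality $(-1)^n\chi(\PP^n\setminus D)\leq 0$ forces all components of $D$ to be uniruled if and only if $n=2$. The same holds with `uniruled' replaced by `of geometric genus zero'.
\end{corollary}

\end{document}
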